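\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dV}{\,\mathrm{d}V}

\title{A short proof of the local analytic Bertini theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xia's local analytic Bertini theorem, which needs
neither plurifine potential theory nor jet bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

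Let $\Delta^k\subseteq\C^k$ denote the unit polydisc. We give a new proof of
the following theorem of Xia \cite{Xia26}.

\begin{theorem}[Local analytic Bertini theorem]\label{thm:main}
Let $m,n\ge0$, let $X=\Delta^m_z\times\Delta^n_\eta$, with fibers
$X_\eta=\Delta^m_z\times\{\eta\}$, and let $\Phi\in\PSH(X)$. Then the equality
of ideal sheaves
\begin{equation}\label{eq:bertini}
 \cI_X(\Phi)\cdot\cO_{X_\eta}=\cI_{X_\eta}\bigl(\Phi|_{X_\eta}\bigr)
\end{equation}
holds on $X_\eta$ for all $\eta$ outside a pluripolar subset of
$\Delta^n_\eta$.
\end{theorem}

The left-hand side of \eqref{eq:bertini} is the ideal generated by the
restrictions to $X_\eta$ of local sections of $\cI_X(\Phi)$.

By the theorems of Ohsawa--Takegoshi and Fubini, \eqref{eq:bertini} holds for
almost every $\eta$; see Fujino--Matsumura \cite{FM21} and Meng--Zhou
\cite{MZ21} for results of this type. The question whether the exceptional set
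is pluripolar is due to Boucksom. Xia answered it for projective fibrations in
\cite{Xia22} and in general in \cite{Xia26}, where the statement for arbitrary
holomorphic maps is also deduced from Theorem~\ref{thm:main}.

The proof in \cite{Xia26} has two parts. The first expresses the failure of
\eqref{eq:bertini} as the vanishing of a function $h$ whose logarithm is
plurisubharmonic (psh). This function compares the ranks of the jets of the two
ideals, and is built from exterior powers of Bergman spaces. The second part
shows that if the zero set of $h$ projects to a null set, then it projects to a
pluripolar set. For this, $\log h$ is glued to a fixed weight on projective
space, and zeros are detected by a Gram determinant. The gluing requires a lower
bound for $h$ on the boundary of a polydisc in the fiber. Such a bound holds
only over a plurifinely open subset of the base, which is why the theory of
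plurifinely psh functions is needed.

We keep this plan and simplify both parts.
\begin{enumerate}
\item We replace $\log h$ by $\max(\log h,-t\tau(\eta))$, where $\tau\ge0$ is an
explicit difference of bounded psh functions that vanishes wherever the boundary
bound fails. The gluing then works over the whole base. It yields a sequence of
ordinary psh functions whose upper limit drops at the bad parameters, and these
parameters therefore form a negligible set (Proposition~\ref{prop:compact}).
\item We treat one generator of $\cI_X(\Phi)$ at a time, and test it against a
single differential operator whose coefficients are regarded as extra fiber
variables. Jet bundles, rank conditions, exterior powers and Cartan's theorems
are then unnecessary (Section~\ref{sec:proof}).
\item We isolate a zero of $h$ by choosing one with as many rational coordinates
as possible. This replaces the enlargement of the base and the Fubini lemma for
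pluripolar sets used in \cite{Xia26} (Corollary~\ref{cor:zeros}).
\end{enumerate}
Apart from basic facts on multiplier ideals, the proof rests on two theorems:
Berndtsson's positivity theorem \cite{Ber09}, and the theorem of Bedford and
Taylor that negligible sets are pluripolar \cite{BT82}. No result of
\cite{Xia26} is used.

Several ideas are borrowed. The passage through a zero-set criterion, the
gluing, the Gram determinant, the finite net and the use of coordinate slices
all come from \cite{Xia26}. Krull's theorem was combined with holomorphically
varying functionals by Bao--Guan--Yuan \cite{BGY23}, who studied the stalks
along a fixed section of $X\to\Delta^n$. Truncating, rescaling and appealing to
negligible sets is modeled on the way El Marzguioui and Wiegerinck \cite{EMW10}
show that the $-\infty$ set of a plurifinely psh function is pluripolar. Here we
truncate the weight itself, at a level depending on $\eta$, so that no such
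function ever appears.

\section{Preliminaries}

We write $u_\eta=u(\cdot,\eta)$ for a function $u$ of two variables, and
$\mathrm dV$ for Lebesgue measure. A psh function is allowed to be identically
$-\infty$, except in the definition of a pluripolar set. Recall that pluripolar
sets are Lebesgue null and are stable under countable unions.

\subsection{Multiplier ideals}

For a psh function $\varphi$ on a domain $D$, put
\[
 A^2(D,\e^{-\varphi})\coloneqq
 \Bigl\{g\in\cO(D):\int_D|g|^2\e^{-\varphi}\dV<\infty\Bigr\}.
\]
This space is zero if $\varphi\equiv-\infty$. The sheaf $\cI(\varphi)$ is formed
by the germs $g$ with $|g|^2\e^{-\varphi}$ locally integrable. It is coherent
\cite{Nad90}.

If $\Phi$ is psh on a product $D\times G$ of polydiscs and $\eta\in G$, the
Ohsawa--Takegoshi theorem \cite{OT87} extends every element of
$A^2(D,\e^{-\Phi_\eta})$ to an element of $A^2(D\times G,\e^{-\Phi})$. Applying
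this on small polydiscs, we get, in the setting of Theorem~\ref{thm:main},
\begin{equation}\label{eq:OT}
 \cI_{X_\eta}(\Phi_\eta)\subseteq\cI_X(\Phi)\cdot\cO_{X_\eta}
 \qquad\text{for every }\eta.
\end{equation}

\subsection{Bergman kernels and Gram determinants}

Let $D\subseteq\C^m$ be a polydisc or $\C^m$ itself, let $G\subseteq\C^n$ be a
domain, and let $\varphi\in\PSH(D\times G)$. Fix $N\in\N=\{0,1,\dots\}$. For
$x\in D$ and $c=(c_\alpha)_{|\alpha|\le N}\in\C^\nu$, where
$\nu=\binom{m+N}{m}$, define
\begin{align}
 \xi_{x,c}(g)&\coloneqq\sum_{|\alpha|\le N}c_\alpha\,\partial^\alpha g(x),
 \notag\\
 h(x,c,\eta)&\coloneqq\sup\Bigl\{|\xi_{x,c}(g)|:g\in\cO(D),\
 \int_D|g|^2\e^{-\varphi_\eta}\dV\le1\Bigr\}.\label{eq:h}
\end{align}

\begin{theorem}\label{thm:positivity}
The function $\log h$ is psh on $D\times\C^\nu\times G$.
\end{theorem}

This is a case of \cite[Theorem~1.4]{BGY23}, which extends \cite{Ber06}. For
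completeness, we recall how it follows from \cite{Ber09}.

\begin{proof}
Suppose first that $D$ and $G$ are polydiscs, and that $\varphi$ is smooth and
strictly psh near $\overline{D\times G}$. By \cite[Theorem~1.1]{Ber09}, the
spaces $A^2(D,\e^{-\varphi_\eta})$ form a Nakano positive Hilbert bundle over
$G$. Its dual is thus Griffiths negative. Since $h$ is the norm of the
holomorphic section $\xi_{x,c}$ of the pull-back of this dual to
$D\times\C^\nu\times G$, the function $\log h$ is psh.

In general we may assume $\varphi\not\equiv-\infty$, and work over a polydisc
$G'\Subset G$. Choose polydiscs $D_j\Subset D$ increasing to $D$, and smooth
strictly psh functions $\varphi_j$, defined near $\overline{D_j\times G'}$ and
decreasing to $\varphi$. The associated functions $h_j$ satisfy
$h_j\ge h_{j+1}\ge h$. Fix $(x,c,\eta)$, and let $g_j$ attain the supremum
defining $h_j(x,c,\eta)$. Then
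$\int_{D_i}|g_j|^2\e^{-\varphi_{i,\eta}}\dV\le1$ for $j\ge i$, so a subsequence
converges locally uniformly to some $g\in\cO(D)$. Fatou's lemma gives
$\int_D|g|^2\e^{-\varphi_\eta}\dV\le1$, and
$|\xi_{x,c}(g)|=\lim_j h_j(x,c,\eta)$. Hence $\log h_j$ decreases to $\log h$.
\end{proof}

The next consequence is also well known; compare \cite{Ber09,Rau15}. Its proof
below is an instance of Berndtsson's complex Pr\'ekopa theorem \cite{Ber06}.

\begin{corollary}\label{cor:gram}
Let $\varphi\in\PSH(\C^k\times G)$ and $d\in\N$. Suppose that, for every
$\eta\in G$, the space $A^2(\C^k,\e^{-\varphi_\eta})$ is the space of
polynomials of degree at most $d$. Let $\Gamma(\eta)$ be the Gram matrix of its
basis of monomials. Then $-\log\det\Gamma$ is psh on $G$.
\end{corollary}

\begin{proof}
Take $N=d$ in \eqref{eq:h}. Then $Q_\eta(c)\coloneqq h(0,c,\eta)^2$ is the
Hermitian form dual to the $L^2$ norm, so $\det Q_\eta$ is a constant multiple
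of $1/\det\Gamma(\eta)$. By Theorem~\ref{thm:positivity}, $Q$ is psh on
$\C^\nu\times G$. Apply that theorem again, to the weight $Q$ and the functional
$g\mapsto g(0)$. Since $Q_\eta(\e^{\mathrm i\theta}c)=Q_\eta(c)$, the mean value
inequality shows that the supremum in \eqref{eq:h} is attained by a constant.
Therefore
\[
 -\log\int_{\C^\nu}\e^{-Q_\eta}\dV=\log\det Q_\eta-\nu\log\pi
\]
is psh in $\eta$.
\end{proof}

\subsection{Negligible sets}

Let $u$ be the supremum of a family of psh functions that is locally uniformly
bounded above. Its upper semicontinuous regularization $u^*$ is psh, and
$\{u<u^*\}$ is pluripolar by \cite[Theorem~7.1]{BT82}. We use this in the
following form.

\begin{lemma}\label{lem:BT}
Let $v,v_1,v_2,\dots$ be real-valued psh functions on a domain $G$, with the
$v_t$ uniformly bounded above. If $\limsup_t v_t=v$ almost everywhere, then
$\limsup_t v_t=v$ outside a pluripolar set.
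\end{lemma}

\begin{proof}
The functions $(\sup_{t\ge s}v_t)^*$ decrease, as $s\to\infty$, to a psh
function that equals $\limsup_t v_t$ outside a pluripolar set. This function
agrees with $v$ almost everywhere, hence everywhere.
\end{proof}

\section{A criterion for pluripolarity}

Let $k,n\ge1$, and let $B_r\subseteq\C^k$ be the open ball of radius $r$ about
the origin. The next proposition is the heart of the proof.

\begin{proposition}\label{prop:compact}
Let $G\subseteq\C^n$ be a ball, and let $h\colon B_3\times G\to[0,1]$ be such
that $\log h$ is psh and every $h_\eta$ is $1$-Lipschitz. Suppose that $h_\eta$
has no zero for almost every $\eta\in G$. Then
\[
 E\coloneqq\bigl\{\eta\in G:\varnothing\ne h_\eta^{-1}(0)\subseteq B_1\bigr\}
\]
is pluripolar.
\end{proposition}

\begin{proof}
\textbf{Step 1: the truncation level.}
Let $S\coloneqq\{1\le|w|\le2\}$ and fix $\delta\in(0,1)$. Choose
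$w_1,\dots,w_s\in S$ such that every point of $S$ lies within distance $\delta$
of one of them. Define functions on $G$ by
\[
 u_j\coloneqq\max\bigl(h(w_j,\cdot)-2\delta,\,0\bigr),\qquad
 \tau\coloneqq\min_j u_j,\qquad
 \sigma\coloneqq\sum_j u_j.
\]
The $u_j$ are bounded and psh. Hence so are $\sigma$ and
\[
 \sigma-\tau=\max_j\sum_{i\ne j}u_i.
\]
If $\eta\in E$, then $\min_S h_\eta>0$, and $\tau(\eta)>0$ as soon as
$2\delta<\min_S h_\eta$. Letting $\delta$ run through a sequence tending to $0$,
we see that it suffices to prove that $E\cap\{\tau>0\}$ is pluripolar for our
fixed $\delta$.

For an integer $t\ge1$, put
\[
 U_t(w,\eta)\coloneqq\max\bigl(\log h(w,\eta),\,-t\tau(\eta)\bigr)\le0.
\]
Then $U_t+t\sigma=\max(\log h+t\sigma,\ t(\sigma-\tau))$ is psh on
$B_3\times G$. Moreover,
\begin{equation}\label{eq:shell}
 U_t\ge\log\delta\qquad\text{on all of }S\times G.
\end{equation}
Indeed, if $\tau(\eta)=0$, then $U_t(\cdot,\eta)=0$. If $\tau(\eta)>0$, then
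$h(w_j,\eta)>2\delta$ for every $j$, so $h_\eta>\delta$ on $S$ by the Lipschitz
condition.

\medskip
\noindent\textbf{Step 2: a sequence of psh functions on $G$.}
Choose an integer $q\ge1$ with $2^{-q}<\delta$, and put
$\ell(w)\coloneqq q\log(|w|/2)$. On $\C^k\times G$, define
\[
 \psi_t\coloneqq
 \begin{cases}
  U_t,&|w|\le1,\\
  \max(U_t,\ell),&1<|w|<2,\\
  \ell,&|w|\ge2.
 \end{cases}
\]
Since $\ell<\log\delta$ near $|w|=1$, \eqref{eq:shell} shows that $\psi_t=U_t$
on a neighborhood of $\overline{B_1}\times G$. Since $\ell\ge0\ge U_t$ for
$2\le|w|<3$, we have $\psi_t=\max(U_t,\ell)$ for $1<|w|<3$. It follows that
$\psi_t+t\sigma$ is psh on $\C^k\times G$.

Put $\kappa\coloneqq2k+2$. The function $\psi_t$ is locally bounded, and
$\e^{-\kappa\psi_t}=(|w|/2)^{-\kappa q}$ for $|w|\ge2$. Expand an entire
function into homogeneous polynomials, which are orthogonal on spheres. We find
that it is square integrable against $\e^{-\kappa\psi_t(\cdot,\eta)}$ exactly
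when it is a polynomial of degree at most $d\coloneqq(k+1)(q-1)$. Let
\[
 \Gamma_t(\eta)\coloneqq
 \Bigl(\int_{\C^k}w^\alpha\overline{w}^{\,\beta}\,
 \e^{-\kappa\psi_t(w,\eta)}\dV\Bigr)_{|\alpha|,|\beta|\le d},
\]
a positive definite matrix whose size $\nu$ does not depend on $t$. The Gram
matrix for the psh weight $\kappa(\psi_t+t\sigma)$ is
$\e^{-\kappa t\sigma}\Gamma_t$. By Corollary~\ref{cor:gram},
\[
 v_t\coloneqq\kappa\nu\sigma-\frac1t\log\det\Gamma_t
\]
is therefore psh on $G$. Finally, $\psi_t\le\max(\ell,0)$, so there is
$\lambda>0$, independent of $t$ and $\eta$, such that
\begin{equation}\label{eq:eigen}
 \text{every eigenvalue of }\Gamma_t(\eta)\text{ is at least }\lambda.
\end{equation}
In particular, the $v_t$ are uniformly bounded above.

\medskip
\noindent\textbf{Step 3: the limit $t\to\infty$.}
Suppose that $h_\eta$ has no zero. We have
$\psi_t(\cdot,\eta)\ge\min_{\overline{B_1}}\log h_\eta>-\infty$ on
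$\overline{B_1}$, and $\psi_t(\cdot,\eta)\ge\ell$ elsewhere. So
$\Gamma_t(\eta)$ stays bounded as $t\to\infty$, and with \eqref{eq:eigen} this
gives $v_t(\eta)\to\kappa\nu\sigma(\eta)$. This holds for almost every $\eta$.
By Lemma~\ref{lem:BT},
\begin{equation}\label{eq:qe}
 \limsup_{t\to\infty}v_t=\kappa\nu\sigma
 \qquad\text{outside a pluripolar set.}
\end{equation}

Now let $\eta\in E$ with $\tau(\eta)>0$, and let $a\in B_1$ be a zero of
$h_\eta$. For large $t$, the ball of radius $\e^{-t\tau(\eta)}$ about $a$ lies
in $B_1$. Since $h_\eta(w)\le|w-a|$, we have $\psi_t(\cdot,\eta)=-t\tau(\eta)$
on this ball. The diagonal entry of $\Gamma_t(\eta)$ with $\alpha=\beta=0$ is
thus at least
\[
 \frac{\pi^k}{k!}\,\e^{-2kt\tau(\eta)}\,\e^{\kappa t\tau(\eta)}
 =\frac{\pi^k}{k!}\,\e^{2t\tau(\eta)},
\]
and so is the largest eigenvalue. Bounding the other eigenvalues by
\eqref{eq:eigen}, we obtain
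\[
 \limsup_{t\to\infty}v_t(\eta)\le\kappa\nu\sigma(\eta)-2\tau(\eta)
 <\kappa\nu\sigma(\eta).
\]
Hence $E\cap\{\tau>0\}$ lies in the exceptional set of \eqref{eq:qe}.
\end{proof}

We now remove the restriction on the position of the zeros. The result is a
variant of the criterion in \cite[Section~3]{Xia26}.

\begin{corollary}\label{cor:zeros}
Let $\Omega\subseteq\C^k_w\times\C^n_\eta$ be open, and let
$h\colon\Omega\to[0,\infty)$ be such that $\log h$ is psh. Suppose that, for
every $\eta$, the function $h_\eta$ is the supremum of the moduli of a family of
holomorphic functions on $\Omega_\eta\coloneqq\{w:(w,\eta)\in\Omega\}$. If
\[
 Z\coloneqq\{\eta\in\C^n:h_\eta\text{ has a zero in }\Omega_\eta\}
\]
is Lebesgue null, then it is pluripolar.
\end{corollary}

\begin{proof}
Let $\eta_0\in Z$. Among the zeros of $h_{\eta_0}$, choose a point $a$ with the
largest possible number of coordinates in $\Q(\mathrm i)$. Let $T$ be the set of
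indices of these coordinates, and put
\[
 h'(w,\eta)\coloneqq\max\Bigl(h(w,\eta),\ \max_{i\in T}|w_i-a_i|\Bigr),
\]
with $h'=h$ if $T$ is empty. Then $h'$ satisfies all the hypotheses on $h$.

We claim that $a$ is an isolated zero of $h'_{\eta_0}$. The zero set of
$h'_{\eta_0}$ is analytic, being the common zero set of a family of holomorphic
functions. If $a$ were not isolated in it, this set would contain a nonconstant
holomorphic disc. Some coordinate $w_j$ with $j\notin T$ would be nonconstant on
the disc, and would take a value in $\Q(\mathrm i)$ by the open mapping theorem.
This contradicts the choice of $a$.

We can therefore choose $b\in\Q(\mathrm i)^k$, a rational $r>0$, and a ball
$G\ni\eta_0$ with rational center and radius, such that
\[
 a\in b+B_r,\qquad (b+B_{4r})\times G\Subset\Omega,
\]
and $a$ is the only zero of $h'_{\eta_0}$ in $b+B_{4r}$. Being upper
semicontinuous, $h'$ is bounded on $(b+B_{4r})\times G$ by some integer
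$M\ge1$. By Cauchy's estimate, a holomorphic function bounded by $M$ on
$b+B_{4r}$ is $(M/r)$-Lipschitz on $b+B_{3r}$. The same then holds for every
$h'_\eta$ with $\eta\in G$. Consequently
\[
 (w,\eta)\longmapsto M^{-1}h'(b+rw,\eta)
\]
satisfies the hypotheses of Proposition~\ref{prop:compact}, and $\eta_0$ belongs
to the corresponding pluripolar set $E$. This set depends only on
$T$, $(a_i)_{i\in T}$, $b$, $r$ and $G$, for which there are countably many
choices. So $Z$ is covered by countably many pluripolar sets.
\end{proof}

\section{Proof of the Bertini theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is nothing to prove if $n=0$ or $\Phi\equiv-\infty$. If $m=0$, then
\eqref{eq:OT} gives \eqref{eq:bertini} outside $\{\Phi=-\infty\}$. Assume from
now on that $m,n\ge1$.

By coherence, $X$ is covered by countably many products of polydiscs
$D\times G$, on each of which $\cI_X(\Phi)$ is generated by finitely many
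elements of $A^2(D\times G,\e^{-\Phi})$. Fix one such product and one such
generator $f$. In view of \eqref{eq:OT}, it is enough to show that
\[
 P_f\coloneqq\bigl\{\eta\in G:f_\eta\notin\cI(\Phi_\eta)_x
 \text{ for some }x\in D\bigr\}
\]
is pluripolar.

For $N\in\N$, let $h$ be the function \eqref{eq:h} with $\varphi=\Phi$,
restricted to the open set
\[
 \Omega_N\coloneqq\bigl\{(x,c,\eta)\in D\times\C^\nu\times G:
 \xi_{x,c}(f_\eta)\ne0\bigr\}.
\]
We regard $w=(x,c)$ as the fiber variable, and let $Z_N$ be the set of
$\eta\in G$ for which $h_\eta$ has a zero in $(\Omega_N)_\eta$. By
Theorem~\ref{thm:positivity}, $\log h$ is psh. By definition, $h_\eta$ is a
supremum of moduli of holomorphic functions $(x,c)\mapsto\xi_{x,c}(g)$. By
Fubini's theorem, $f_\eta\in A^2(D,\e^{-\Phi_\eta})$ for almost every $\eta$.
For such $\eta$, taking $g$ to be a multiple of $f_\eta$ in \eqref{eq:h} shows
that $h_\eta>0$ on $(\Omega_N)_\eta$. Thus $Z_N$ is null, and it is pluripolar
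by Corollary~\ref{cor:zeros}.

It remains to check that $P_f\subseteq\bigcup_N Z_N$. Suppose that
$f_\eta\notin I\coloneqq\cI(\Phi_\eta)_x$, and let $\mathfrak m$ be the maximal
ideal of $\cO_{D,x}$. By Krull's intersection theorem,
$f_\eta\notin I+\mathfrak m^{N+1}$ for some $N$. Hence there is a linear form on
$\cO_{D,x}/\mathfrak m^{N+1}$ that vanishes on the image of $I$ but not on
$f_\eta$. This form is $\xi_{x,c}$ for some $c\in\C^\nu$, and then
$(x,c,\eta)\in\Omega_N$. The germ at $x$ of every
$g\in A^2(D,\e^{-\Phi_\eta})$ lies in $I$, so $h(x,c,\eta)=0$. Therefore
$\eta\in Z_N$.
\end{proof}

\begin{thebibliography}{EMW10}

\bibitem[BGY23]{BGY23}
S.~Bao, Q.~Guan and Z.~Yuan,
\emph{The log-plurisubharmonicity of fiberwise $\xi$-Bergman kernels for
variant functionals}, arXiv:2303.16525.

\bibitem[BT82]{BT82}
E.~Bedford and B.~A.~Taylor,
\emph{A new capacity for plurisubharmonic functions},
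Acta Math. \textbf{149} (1982), 1--40.

\bibitem[Ber06]{Ber06}
B.~Berndtsson,
\emph{Subharmonicity properties of the Bergman kernel and some other functions
associated to pseudoconvex domains},
Ann. Inst. Fourier \textbf{56} (2006), 1633--1662.

\bibitem[Ber09]{Ber09}
B.~Berndtsson,
\emph{Curvature of vector bundles associated to holomorphic fibrations},
Ann. of Math. (2) \textbf{169} (2009), 531--560.

\bibitem[EMW10]{EMW10}
S.~El Marzguioui and J.~Wiegerinck,
\emph{Continuity properties of finely plurisubharmonic functions and
pluripolarity},
Indiana Univ. Math. J. \textbf{59} (2010); arXiv:0906.2081.

\bibitem[FM21]{FM21}
O.~Fujino and S.~Matsumura,
\emph{Injectivity theorem for pseudo-effective line bundles and its
applications},
Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 849--884.

\bibitem[MZ21]{MZ21}
X.~Meng and X.~Zhou,
\emph{On the restriction formula}, arXiv:2101.08120.

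\bibitem[Nad90]{Nad90}
A.~M.~Nadel,
\emph{Multiplier ideal sheaves and K\"ahler--Einstein metrics of positive scalar
curvature},
Ann. of Math. (2) \textbf{132} (1990), 549--596.

\bibitem[OT87]{OT87}
T.~Ohsawa and K.~Takegoshi,
\emph{On the extension of $L^2$ holomorphic functions},
Math. Z. \textbf{195} (1987), 197--204.

\bibitem[Rau15]{Rau15}
H.~Raufi,
\emph{Singular hermitian metrics on holomorphic vector bundles},
Ark. Mat. \textbf{53} (2015), 359--382.

\bibitem[Xia22]{Xia22}
M.~Xia,
\emph{Analytic Bertini theorem},
Math. Z. \textbf{302} (2022), 1171--1176.

\bibitem[Xia26]{Xia26}
M.~Xia,
\emph{Analytic Bertini theorem II --- The local case}, arXiv:2607.25230.

\end{thebibliography}

\end{document}
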